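# The Continuum Limit of Quantum Holonomy Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the semi-classical states proposed in quantum holonomy theory exist in the continuum. For every pair of Ashtekar variables with non-degenerate triad on a closed 3-manifold, coherent states on finite-dimensional spaces of connections converge to a state on the flow-dependent algebra $\mathbf{dQHD}^*(M)$. The limit is defined for all smooth flows, is local, and does not depend on the regulator. Its GNS space carries a self-adjoint Bott-Dirac operator that has bounded commutators with the holonomy-diffeomorphisms. State and operator are covariant under gauge transformations and diffeomorphisms, and they require neither a gauge fixing nor a permanent ultraviolet cut-off. The states are pure, and those at gauge-inequivalent points are disjoint. Finally, the classical Hamilton and diffeomorphism constraints are recovered exactly, at every value of the quantization parameter.

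## 1 Introduction

An algebra becomes a quantum theory only when it has a state. With infinitely many degrees of freedom this is often the hard step, because the state must survive the removal of a cut-off without losing the symmetries of the algebra.

Quantum holonomy theory, introduced by Aastrup and Grimstrup [1], starts from the algebra $\mathbf{HD}(M)$ generated by parallel transports along flows on a 3-manifold. Iterated commutators with a Dirac type operator on the space of connections enlarge it to an algebra $\mathbf{dQHD}^*(M)$, which also contains the triad. The main claim of [1] is that each classical phase-space point gives a semi-classical state on this algebra, and hence a kinematical Hilbert space.

The argument in [1] is by power counting on lattices. It needs consistent lattice approximations of the flows, which were available only for analytic flows, and it leaves open in which $C^*$-norm the state is bounded. The Dirac type operator has no continuum limit and depends on the lattice. The vanishing of the overlap between different states is supported only by a tentative analysis. In the lattice-free sequel [2], positivity of the proposed functional is assumed and the construction of a Dirac operator is left unresolved.

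Later work gave up locality. A Sobolev norm, acting as a permanent ultraviolet cut-off, yields separable representations of holonomies and translations, together with a Bott-Dirac operator [3, 4]. These break gauge symmetry. The gauge-covariant versions [5] use a fixed background metric and a gauge fixing, and are subject to the Gribov ambiguity.

Here we show that the original local programme can be carried out, with stronger conclusions than were claimed for it.

1. The continuum state exists on all of $\mathbf{dQHD}^*(M)$, for all smooth flows. It is bounded in the norm of $\mathbf{HD}(M)$ and is given by an absolutely convergent series (Theorem 3.4).
2. A self-adjoint Dirac operator acts on its Hilbert space and has bounded commutators with the holonomy-diffeomorphisms (Theorem 4.4).
3. State and operator are gauge and diffeomorphism covariant. The only metric needed is the one defined by the triad (Theorem 5.1).
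4. The representations are irreducible and are classified by the gauge orbit of the phase-space point (Theorem 6.1). This settles the overlap question for these states. It also produces points in the non-separable spectrum of $\mathbf{HD}(M)$, whose content is asked for in [1, 6].
5. The classical constraints emerge without taking the limit $\kappa\to0$ (Proposition 7.1).

### 1.1 The idea of the construction

We discretize the connection and leave the flows smooth, so that the product of flows is respected at each stage. As the correlation length of the fluctuations tends to zero, the fluctuation along a curve becomes white noise in arc length. Two curves then share their noise exactly where they overlap. The limit is described by a Fock space over the $L^2$-space of one-dimensional Hausdorff measure on $M$. A holonomy has a bounded gradient in this space, which is why a Dirac operator exists.

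Several ingredients come from elsewhere. Heat kernel measures on generalized connections, built from a length function on analytic edges, are due to Ashtekar, Lewandowski, Marolf, Mourão and Thiemann [7]. Our holonomies have this kind of law, centred at a smooth connection. Their approximation is of Wong-Zakai type [8], though we prove what we need. The abstract Bott-Dirac operator is that of Higson and Kasparov [9], known also from Wiener space [10], and it was brought into this subject in [4]. Our treatment of a continuum of independent noises resembles a Fubini extension [11].

Section 2 defines the algebra and Section 3 the states. Section 4 constructs the Hilbert space and the Dirac operator. Sections 5 to 7 treat covariance, the overlap and the constraints. Section 8 discusses what remains open, and an appendix contains the proof of cyclicity.

## 2 The flow-dependent algebra

### 2.1 Holonomy-diffeomorphisms

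Let $M$ be a closed, connected, oriented 3-manifold. We use the orthonormal basis $\sigma^a$ of $\mathfrak{su}(2)$ with $\sigma^a\sigma^b=-\delta^{ab}-\epsilon^{abc}\sigma^c$, and sum over repeated Lie algebra indices.

A connection is a form $A\in\Omega^1(M,\mathfrak{su}(2))$. Its holonomy solves $\dot U=A(\dot\gamma)U$, and its curvature is $F=dA-A\wedge A$. Gauge transformations act by $u\cdot A=uAu^{-1}+du\,u^{-1}$.

Let $\mathcal H_0$ be the Hilbert space of $\mathbb C^2$-valued half-densities. For a vector field $X$ with flow $\phi^X_s$, let $V_X$ be the unitary push-forward by $\phi^X_1$. We call
$$\gamma^X_y(s)=\phi^X_{s-1}(y),\qquad s\in[0,1],$$
the *line* of $X$ ending at $y$, and put
$$(e^X(A)\psi)(y)=\mathrm{Hol}(\gamma^X_y,A)\,(V_X\psi)(y).$$
These operator-valued functions of $A$, together with $C^\infty(M)$, generate a $*$-algebra $\mathcal{HD}(M)$. Its completion in the norm $\|a\|=\sup_A\|a(A)\|$ is $\mathbf{HD}(M)$.

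We need one fact about lines. Embed $M$ in $\mathbb R^d$. Along a line we have $|\ddot\gamma|\le\Lambda|\dot\gamma|$, with $\Lambda$ depending only on $X$. By Gronwall's inequality, $[0,1]$ splits into $J_X$ intervals, with $J_X$ independent of $y$, on each of which $\gamma$ is constant or
$$n\cdot\dot\gamma\ge\tfrac12|\dot\gamma|>0\quad\text{for some fixed unit vector } n. \tag{1}$$
In particular a non-constant line passes through any point at most $J_X$ times. We call $X$ *short* if its non-constant lines are injective. For small $\varepsilon$ the field $\varepsilon X$ is short.

### 2.2 Truncations and the $\mathbf{dQHD}^*(M)$ algebra

A *truncation* $\lambda=(A;\omega_1,\dots,\omega_r)$ consists of a connection and finitely many forms $\omega_k\in\Omega^1(M,\mathfrak{su}(2))$. On $L^2(\mathbb R^r)\otimes\Lambda\mathbb C^r\otimes\mathcal H_0$ we let $a\in\mathcal{HD}(M)$ act as $a(A+\sum x_k\omega_k)$. We also put
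$$D_\lambda=\sum_k c_kp_k,\qquad p_k=-i\,\partial/\partial x_k,$$
where the $c_k$ are the self-adjoint Clifford generators with $c_k^2=1$. All these operators preserve the Schwartz space. Let $\delta$ be the graded commutator with $D_\lambda$.

**Definition 2.1.** $\mathbf{dQHD}^*(M)$ is the $*$-algebra of families of operators $(T_\lambda)$, indexed by all truncations, that is generated by $\delta^ma$ for $m\ge0$ and $a\in\mathcal{HD}(M)$.

This is the prescription of [1], where $k$ labels a lattice edge and a Lie algebra direction. As there, $\delta$ inserts a Clifford element along the flow and $\delta^2$ inserts a momentum. The difference is that the flows are not replaced by lattice paths. No metric enters the definition.

### 2.3 Words

Put $\alpha_t(T)=e^{itD_\lambda^2/2}\,T\,e^{-itD_\lambda^2/2}$, so that $\alpha_t(x_k)=x_k+tp_k$. We call $\alpha_t(e^X)$ an *even letter* and $\alpha_t(\delta e^X)$ an *odd letter*. A *word* is a product
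$$W(t)=f\,\Theta_l\cdots\Theta_1$$
of a function and $l$ letters with independent parameters $t=(t_1,\dots,t_l)$. Products and adjoints of words are words. Since $\delta f=0$ and
$$\delta^2T=-2i\,\partial_t\alpha_t(T)|_{t=0}, \tag{2}$$
every element of $\mathbf{dQHD}^*(M)$ is a finite linear combination of derivatives of words at $t=0$.

A *chain* is a map $\gamma:[0,l]\to M$ that is a line on each interval $I_j=[j-1,j]$. Jumps at the integers are allowed. If we move all the $V_X$ in a word to the right, the remaining factor at $y$ is an ordered product along a chain ending at $y$.

## 3 Semi-classical states in the continuum

### 3.1 Regulators

Our data are $z=(A,E,g,\kappa)$. Here $A$ is a connection, $g$ is a Riemannian metric, and $\kappa>0$. The triad $E$ is written as a one-form that is a pointwise isomorphism $TM\to\mathfrak{su}(2)$. For gravity one takes $g=E^a\otimes E^a$, but we keep $g$ free in order to see what depends on it.

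For a chain $\gamma$ with unit tangent $\tau$, define the *overlap measure* on $[0,l]^2$ by
$$\nu_\gamma(B)=\int ds\sum_{s':\,\gamma(s')=\gamma(s)}1_B(s,s')\,g(\dot\gamma(s),\tau(s')). \tag{3}$$
Constant lines are omitted. By the area formula,
$$\nu_\gamma(B)=\int_M d\mathscr H^1(y)\sum_{s,s'\in\gamma^{-1}(y)}1_B(s,s')\,g(\tau(s),\tau(s')), \tag{4}$$
where $\mathscr H^1$ is one-dimensional Hausdorff measure. So $\nu_\gamma$ is symmetric. By (1), the marginals of $|\nu_\gamma|$ have bounded densities, with a bound that depends only on the vector fields involved.

Let $\nu^>_\gamma$ be the restriction of $\nu_\gamma$ to $\{s>s'\}$ plus half its restriction to the diagonal. We write $\mathsf C=\sigma^a\otimes\sigma^a$, and $|k|=\sum|k^{ab}|$ for $k=k^{ab}\sigma^a\otimes\sigma^b$.

**Definition 3.1.** A *regulator* for $z$ is a sequence of truncations $\lambda_n=(A;\omega_{n,1},\dots,\omega_{n,r_n})$ and of vectors $q_n\in\mathbb R^{r_n}$ such that the covariances $C_n(v,v')=\sum_k\omega_{n,k}(v)\otimes\omega_{n,k}(v')$ satisfy the following.

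- **(R1)** For each $X$ there is a constant $K_X$ with $\int_0^1|C_n(v,\dot\gamma^X_y(s))|\,ds\le K_X|v|$ for all $n$, $y$ and $v\in TM$.
- **(R2)** For each chain, the measures $C_n(\dot\gamma(s),\dot\gamma(s'))\,ds\,ds'$ on $\{s\ge s'\}$ converge weakly to $\kappa\,\mathsf C\,\nu^>_\gamma$.
- **(R3)** The forms $E_n=\sum_kq_{n,k}\omega_{n,k}$ converge uniformly to $E$.

Condition (R2) says that a segment of length $dx$ has variance of order $\kappa\,dx$. This is the scaling of the coherent states in [1, §3.6].

**Lemma 3.2.** *Every $z$ has a regulator.*

*Proof.* By Nash's theorem [12] we can embed $(M,g)$ smoothly and isometrically in some $\mathbb R^d$. Consider the forms
$$\sqrt\kappa\,(2\pi\varepsilon^2)^{-1/4}\,e^{-|y|^2/2\varepsilon^2}\,\frac{y^{\mathbf m}}{\varepsilon^{|\mathbf m|}\sqrt{\mathbf m!}}\;dy^i\,\sigma^a,$$
where $\mathbf m$ is a multi-index. Their covariance series converges uniformly to
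$$\kappa\,G_\varepsilon(|y-y'|)\,(v\cdot v')\,\mathsf C,\qquad G_\varepsilon(r)=(2\pi\varepsilon^2)^{-1/2}e^{-r^2/2\varepsilon^2}. \tag{5}$$
Their span is uniformly dense by the Stone-Weierstrass theorem. For $\varepsilon=1/n$, keep finitely many of them, enough that the covariance is within $\varepsilon|v||v'|$ of (5) and the span comes within $\varepsilon$ of $E$. This gives (R3), and it remains to check (R1) and (R2) for (5).

On an interval where (1) holds we have $|y-\gamma|\ge|n\cdot(y-\gamma)|$, and hence $\int G_\varepsilon(|y-\gamma|)\,|\dot\gamma|\,ds\le2$. This gives (R1).

For (R2), fix $s$ such that $\dot\gamma(s)\neq0$ and $\gamma(s)$ is not an endpoint of one of the lines. This excludes only finitely many contributing values of $s$. On the non-constant lines there are finitely many $s'$ with $\gamma(s')=\gamma(s)$. Near each of them, distance and arc length agree to first order. So the measure $G_\varepsilon(|\gamma(s)-\gamma(s')|)\,|\dot\gamma(s')|\,ds'$ concentrates a unit mass there, half on each side. Elsewhere it tends to zero uniformly. Dominated convergence in $s$ gives (R2). ∎

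### 3.2 Summing the Wick expansion

For a real Hilbert space $\mathfrak k$, let $\mathcal F(\mathfrak k)$ be the tensor product of the bosonic and fermionic Fock spaces over $\mathfrak k_{\mathbb C}$. Let $\Omega$ be the vacuum, and let $\mathsf a$ and $\mathsf b$ be the bosonic and fermionic annihilation operators. Put
$$x=\frac{\mathsf a+\mathsf a^*}{\sqrt2},\qquad p=\frac{i(\mathsf a^*-\mathsf a)}{\sqrt2},\qquad c=\mathsf b+\mathsf b^*,\qquad \varphi_t=x+tp.$$
For fixed $t$ the operators $\varphi_t(\zeta)$, $\zeta\in\mathfrak k$, commute. The two-point functions are
$$\langle\varphi_t(\zeta)\varphi_{t'}(\zeta')\rangle=w(t,t')\langle\zeta,\zeta'\rangle,\qquad \langle c(\zeta)c(\zeta')\rangle=\langle\zeta,\zeta'\rangle,$$
where $w(t,t')=\frac12(1-it)(1+it')$.

A *profile* on a chain $\gamma$ is a piecewise continuous map $h(s)=h^a(s)\sigma^a$, with the $h^a(s)$ in a finite-dimensional subspace of $\mathfrak k$. Its kernel is
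$$k(s,s')=\langle h^a(s),h^b(s')\rangle\,\sigma^a\otimes\sigma^b.$$
We say that $h$ has *bound* $K$ if $\int|k(s,s')|\,ds'\le K$ for all $s$.

For $s\in I_j$ put $t(s)=t_j$ and $\beta(s)=(A+t_jE)(\dot\gamma(s))$. On $I_j$, let $U(s,s')$ be the unitary propagator of
$$\partial_sU=\big(\beta(s)+\varphi_{t_j}(h(s))\big)U.$$
The even and odd letters of the profile are
$$U=U(j,j-1),\qquad \tilde U=-i\int_{I_j}U(j,s)\,c(h(s))\,U(s,j-1)\,ds. \tag{6}$$
With $R(s)=\mathrm{Ad}\,U(j,s)$ we have
$$i\tilde UU^*=\sigma^b\,c\Big(\int_{I_j}R^{ba}(s)h^a(s)\,ds\Big). \tag{7}$$
For real functions $r_a$, Schur's test gives
$$\Big\|\int r_ah^a\,ds\Big\|^2\le K\int\max_a|r_a|^2\,ds. \tag{8}$$
The entries of $R$ are commuting multiplication operators bounded by one, so $\|\tilde U\|\le3\sqrt K$.

**Lemma 3.3.** *The vacuum expectation of an ordered product of the letters (6) is the matrix*
$$\mathsf M(t)=\sum_\Pi\mathrm{sgn}\,\Pi\;\mathcal T\Big[\exp\Big(\int\beta\,ds+\iint w(t(s),t(s'))\,d\mu\Big)\prod_{(i>j)\in\Pi}\Big(-\iint_{I_i\times I_j}d\mu\Big)\Big], \tag{9}$$
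*where $d\mu=k\,ds\,ds'$ on $\{s\ge s'\}$. The sum runs over the pairings $\Pi$ of the odd letters, and $\mathcal T$ orders all $\mathfrak{su}(2)$-factors by decreasing parameter.*

*If the profile has bound $K$, the series converges absolutely for all $t\in\mathbb C^l$, with majorant*
$$l!\,(1+K)^l\exp\big(l\|\beta\|_\infty+lK\|w\|_\infty\big). \tag{10}$$

*Suppose that a sequence of profiles has a common bound, that $\mu_n\to\mu$ weakly, and that $E_n\to E$ uniformly. Then $\mathsf M_n(t)$ converges locally uniformly on $\mathbb C^l$ to (9) formed with $\mu$ and $E$. On the diagonal, the two factors of $d\mu$ are placed next to each other in their given order.*

*Proof.* Expand each propagator in its Dyson series. A product of $m$ fields applied to $\Omega$ has norm at most $C^m\sqrt{m!}$. The simplices contribute $1/(m_1!\cdots m_l!)\le l^m/m!$. So the series converges in norm, and Wick's theorem gives (9).

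Call a factor $\beta\,ds$ or $d\mu$ a *block*. A term with $j$ blocks $\beta\,ds$ and $j'$ bosonic blocks $d\mu$ has norm at most
$$(1+K)^l\,\frac{(l\|\beta\|_\infty)^j}{j!}\,\frac{(lK\|w\|_\infty)^{j'}}{j'!}.$$
This gives (10).

It remains to show that each term converges. A term is the integral of a bounded function against a product of blocks, and these product measures converge weakly. The function is continuous except where a variable is an integer or two variables from different blocks coincide. The marginals of $|\mu_n|$ are at most $K\,ds$. Hence an $\varepsilon$-neighbourhood of the exceptional set has mass $O(\varepsilon)$, uniformly in $n$, and the term converges. ∎

### 3.3 The limit state

Given a regulator, consider the coherent states
$$\xi_n(x)=\pi^{-r_n/4}e^{-|x|^2/2+iq_n\cdot x}\otimes1.$$
The partial expectation value $\Phi_n(T)=\langle\xi_n,T_{\lambda_n}\xi_n\rangle$ is an operator on $\mathcal H_0$.

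**Theorem 3.4.** *Let $T$ be an element of $\mathbf{dQHD}^*(M)$ or a word. Then $\Phi_n(T)$ converges strongly to a bounded operator $\Phi_z(T)$ that does not depend on the regulator. The limit has the following properties.*

1. *For each unit vector $\psi\in\mathcal H_0$, the functional $\rho_{z,\psi}(T)=\langle\psi,\Phi_z(T)\psi\rangle$ is a state on $\mathbf{dQHD}^*(M)$. Its restriction to $\mathcal{HD}(M)$ extends to a state on $\mathbf{HD}(M)$.*
2. *It is local. If for almost every $y$ the two parts of the chain of $WW'$ meet in a set of length zero, then $\Phi_z(WW')=\Phi_z(W)\Phi_z(W')$.*
3. *It is semi-classical. For $\kappa\le1$ we have $\|\Phi_z(T)-T_{\rm cl}\|\le C_T\,\kappa$, where $T\mapsto T_{\rm cl}$ is multiplicative and*
$$(\delta^{2m}a)_{\rm cl}=(-2i\partial_t)^m a(A+tE)|_{t=0},\qquad(\delta^{2m+1}a)_{\rm cl}=0.$$

*Proof.* Conjugation by $e^{iq_n\cdot x}$ turns $\xi_n$ into the vacuum of $\mathcal F(\mathbb R^{r_n})$. It turns the connection in a letter into
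$$A+tE_n+\sum_k(x_k+tp_k)\,\omega_{n,k}.$$
So the letters are those of (6), with profile $h(s)=(\omega_{n,k}(\dot\gamma(s)))_k$. Therefore
$$\Phi_n(W(t))=f(y)\,\mathsf M_n(y,t)\,V_{X_l}\cdots V_{X_1}.$$
By (R1) the profiles have a bound independent of $n$ and $y$. By (R2), (R3) and Lemma 3.3, the matrices $\mathsf M_n(y,t)$ and all their $t$-derivatives converge boundedly and pointwise in $y$. The limit is (9) with
$$\mu=\kappa\,\mathsf C\,\nu^>_\gamma. \tag{11}$$
This proves strong convergence and independence of the regulator.

Positivity and the bound $\|\Phi_n(a)\|\le\|a\|$ pass to the limit, which gives 1. In the situation of 2, the measure (11) has no mass linking the two parts, so (9) factorizes. For 3, the terms of (9) without a factor $d\mu$ sum to the classical expression. The remaining terms are $O(\kappa)$ by (10), locally uniformly in $t\in\mathbb C^l$, and so are their derivatives. ∎

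Two special cases will be used below. First take even letters with a common $t$, along a chain of length $L$ with no self-overlap of positive length. Each $d\mu$ then inserts the scalar $\sigma^a\sigma^a=-3$ at a single point, so
$$\mathsf M=e^{-\frac34\kappa(1+t^2)L}\,\mathrm{Hol}(\gamma,A+tE). \tag{12}$$
At $t=0$ this is the exponential damping found in [1].

Next, for the word $\alpha_t(e^{\varepsilon X})e^{-\varepsilon X}$ each block is $O(\varepsilon)$. The terms with at most one block give
$$\Phi_z\big(\alpha_t(e^{\varepsilon X})e^{-\varepsilon X}\big)=1+\varepsilon t\,E(X)-\varepsilon\kappa\big(\tfrac34t^2+\tfrac32it\big)|X|+O(\varepsilon^2), \tag{13}$$
uniformly in $y$ and in complex $|t|\le1$.

## 4 The kinematical Hilbert space and its Dirac operator

### 4.1 Holonomies of white noise

Put
$$\mathfrak h=L^2(M,\mathscr H^1;TM\otimes\mathfrak{su}(2)),\qquad \mathcal F=\mathcal F(\mathfrak h).$$
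A piece $\gamma|_I$ of a chain defines vectors
$$\theta^a(\gamma|_I)(y)=\sum_{s\in I,\ \gamma(s)=y}\tau(s)\otimes\sigma^a$$
in $\mathfrak h$. By (4), their inner products are $\delta^{ab}\nu_\gamma(I\times I')$. The *dyadic profile* of level $n$ is
$$h_n(s)=\sqrt\kappa\,2^n\,\theta^a(\gamma|_I)\,\sigma^a,$$
where $I$ is the dyadic interval of length $2^{-n}$ containing $s$.

For fixed $t$, let $\mathcal R_t$ be the von Neumann algebra on $\mathcal F\otimes\mathbb C^2$ generated by the $e^{i\varphi_t(\zeta)}$, the $c(\zeta)$ and $M_2(\mathbb C)$. The vacuum, combined with the matrix trace, defines a faithful trace on it. Hence a bounded sequence in $\mathcal R_t$ converges strongly as soon as it converges on $\Omega\otimes\mathbb C^2$.

**Lemma 4.1.** *For each line $\gamma$, the letters (6) of the dyadic profiles converge strongly, together with their adjoints, to operators $U_t(\gamma)$ and $\tilde U_t(\gamma)$. The vacuum expectations of their products are given by (9) and (11).*

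*Proof.* Give the lines of a chain dyadic profiles, possibly of different levels. On a cell $I\times I'$ the kernel equals $\kappa\,\mathsf C\,\nu_\gamma(I\times I')/(|I||I'|)$. These profiles have a common bound, because $|\nu_\gamma|$ has bounded marginal densities.

A cell below the diagonal carries the mass $\kappa\mathsf C\,\nu_\gamma(I\times I')$. A diagonal half-cell carries $\frac12\kappa\mathsf C\,\nu_\gamma(I\times I)$, and for small $I$ the number $\nu_\gamma(I\times I)$ is the length of $\gamma|_I$. So the measures converge weakly to (11) when all levels tend to infinity.

Let $\Theta_n$ be a letter of level $n$. Its adjoint is, up to sign, a letter on the reversed line. By Lemma 3.3, $\langle\Omega,\Theta_n^*\Theta_m\Omega\rangle$ has a limit as $n,m\to\infty$. So $\Theta_n$ is Cauchy on $\Omega\otimes\mathbb C^2$. Being bounded in $\mathcal R_t$, it converges strongly, and so does its adjoint. Products then converge strongly, and Lemma 3.3 gives their expectations. ∎

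### 4.2 The space of sections

Lines ending at different points typically carry independent noise, so $y\mapsto U_t(\gamma^X_y)\Omega$ need not be strongly measurable. Only inner products have to be measurable, however.

Let $\Gamma$ be the group generated by the diffeomorphisms $\phi^X_1$. A *line field* is a map $y\mapsto\gamma^X_{\chi(y)}$ with $\chi\in\Gamma$. A *basic field* is a map $y\mapsto\theta^a(\gamma^X_{\chi(y)})$. Inner products of basic fields are bounded. They are Borel in $y$, since by (R1) and (R2) they are pointwise limits of continuous functions.

A *polynomial section* is a finite sum of maps
$$y\mapsto f(y)\,\mathsf a^*(\theta_1(y))\cdots\mathsf a^*(\theta_m(y))\,\mathsf b^*(\theta'_1(y))\cdots\mathsf b^*(\theta'_{m'}(y))\,\Omega\otimes\eta,$$
with $f$ bounded and Borel, $\theta_i$ and $\theta'_i$ basic, and $\eta\in\mathbb C^2$. Let $\mathcal E$ be the smallest vector space of maps $M\to\mathcal F\otimes\mathbb C^2$ that contains the polynomial sections and is closed under pointwise limits of sequences. Minimality has three consequences.

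- Pointwise inner products of elements of $\mathcal E$ are Borel.
- A field of bounded operators that maps polynomial sections into $\mathcal E$ preserves $\mathcal E$.
- If $\Psi\in\mathcal E$ is almost everywhere orthogonal to each polynomial section, it is almost everywhere orthogonal to each element of $\mathcal E$, including itself.

Let $\mathcal H$ be the space of square-integrable elements of $\mathcal E$ modulo null sections, where we identify functions and half-densities by the volume of $g$. It is complete by the Riesz-Fischer argument, and polynomial sections are dense by the third point. The sections $\Omega\otimes\psi(y)$ form a copy of $\mathcal H_0$. Let $P_0$ be the projection onto it.

By their Dyson series, the dyadic letters map polynomial sections into $\mathcal E$. So do their strong limits. The operators $V_X$, which act by pushing sections forward, also preserve $\mathcal E$. We can therefore realize the letters on $\mathcal H$ by
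$$\alpha_t(e^X)\mapsto U_t(\gamma^X_y)V_X,\qquad\alpha_t(\delta e^X)\mapsto\tilde U_t(\gamma^X_y)V_X.$$
We write $\hat W$ for the resulting realization of a word, and $\hat e^X$ for that of $e^X$. Lemma 4.1 says that
$$P_0\hat WP_0=\Phi_z(W). \tag{14}$$

### 4.3 The Bott-Dirac operator

The sum $\sum c_kp_k$ over an orthonormal basis of $\mathfrak h$ diverges on $\Omega$. This is the divergence met in [1]. We add a term of order zero, which commutes with the holonomies. With $\bar c=i(\mathsf b-\mathsf b^*)$, put
$$\mathbf D=\sum_k(c_kp_k+\bar c_kx_k)=i\sqrt2\sum_k(\mathsf a_k^*\mathsf b_k-\mathsf a_k\mathsf b_k^*).$$
This operator does not depend on the basis. It commutes with the total number operator $\mathcal N$, and the canonical relations give $\mathbf D^2=2\mathcal N$. It preserves polynomial sections and is bounded and symmetric on each eigenspace of $\mathcal N$. It is therefore self-adjoint on the domain of $\mathcal N^{1/2}$, both in $\mathcal F$ and, acting pointwise, in $\mathcal H$.

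A dyadic even letter $U$ at $t=0$ is a smooth function of finitely many $x_k$ with bounded derivatives. So $[\mathbf D,U]=-i\sum c_k\partial_kU=\tilde U$. Since $\mathbf D$ is closed, Lemma 4.1 shows that $U_0(\gamma)$ preserves its domain and that
$$[\mathbf D,U_0(\gamma)]=\tilde U_0(\gamma). \tag{15}$$

### 4.4 Identification with the GNS space

Let $\mathcal M$ be the von Neumann algebra generated by the words $\hat W$. It contains $L^\infty(M)$. Fix a global frame $X_1,X_2,X_3$ and write $X_v=\sum v_iX_i$ for $v\in\mathbb R^3$. We now show that a generic small flow removes all correlations.

**Lemma 4.2.** *There is a net $v\to0$, independent of $z$, along which $\hat e^{X_v}\to P_0$ weakly. Moreover $M_2(\mathbb C)\subset\mathcal M$.*

*Proof.* Let $\ell$ and $\ell'$ be line fields. The function
$$G(y,y')=\int_0^1 1\big[\ell(y)(s)\in\ell'(y')\big]\,ds$$
is Borel. For fixed $y'$ the curve $\ell'(y')$ has volume zero, and for fixed $s$ the map $y\mapsto\ell(y)(s)$ is a diffeomorphism. By Fubini's theorem, $G(\cdot,y')=0$ almost everywhere.

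Put $y_v=\phi^{X_v}_{-1}(y)$. On a fixed small ball, $v\mapsto y_v$ is a diffeomorphism onto its image for every $y$. Applying Fubini again, almost every small $v$ has the property
$$\mathscr H^1\big(\ell(y_v)\cap\ell'(y)\big)=0\quad\text{for almost every } y. \tag{16}$$
For each finite set of line fields and each $r>0$, choose $|v|<r$ such that (16) holds for all pairs in the set. This defines the net.

By (12), $U_0(\gamma^{X_v}_y)\to1$ on the vacuum as $v\to0$. Hence it converges strongly in each fibre, and by dominated convergence strongly on $\mathcal H$. In weak limits we may therefore replace $\hat e^{X_v}$ by $V_{X_v}$.

Let $\Psi$ and $\Psi'$ be monomial sections. If one of them contains a creation operator, (16) shows that eventually $\langle\Psi,V_{X_v}\Psi'\rangle=0$. On $\mathcal H_0$ we have $V_{X_v}\to1$ strongly. This proves the first claim.

Now let $T(y)=U_1(\gamma^X_y)U_0(\gamma^X_y)^*$, which is an element of $\mathcal M$. Let $m(y)\in M_2(\mathbb C)$ be its vacuum expectation. The operator $T(y_v)$ involves only modes supported on $\gamma^X_{y_v}$. By (16), these are eventually orthogonal to the modes in $\Psi(y)$ and $\Psi'(y)$, for almost every $y$. Then
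$$\langle\Psi(y),T(y_v)\Psi'(y)\rangle=\langle\Psi(y),m(y_v)\Psi'(y)\rangle.$$
Since $m(y_v)\to m(y)$ in measure, $\hat e^{X_v}T\hat e^{-X_v}\to m$ weakly. So $m\in\mathcal M$. Replace $X$ by $\varepsilon X$ and use (13). As the scalar functions lie in $\mathcal M$, so does $E(X)$. Choosing $X$ with $E(X)=\sigma^a$ completes the proof. ∎

**Proposition 4.3.** *The vectors $\hat W\psi$, with $\psi\in\mathcal H_0$, span a dense subspace of $\mathcal H$.*

The proof recovers the fields $x$ and $c$ from holonomies along short lines. It is given in Appendix A.

**Theorem 4.4.** *There is a $*$-representation $\pi_z$ of $\mathbf{dQHD}^*(M)$ on a dense domain in $\mathcal H$, generated from $\mathcal H_0$, with $P_0\pi_z(T)P_0=\Phi_z(T)$. Its restriction to $\mathcal{HD}(M)$ extends to $\mathbf{HD}(M)$.*

*The operator $\mathbf D$ is self-adjoint on $\mathcal H$. Its kernel is $\mathcal H_0$, and $\mathbf D^2\ge2$ on $\mathcal H_0^\perp$. For each $a\in\mathcal{HD}(M)$, the operator $\pi_z(a)$ preserves the domain of $\mathbf D$, and*
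$$[\mathbf D,\pi_z(a)]=\pi_z(\delta a),\qquad\|[\mathbf D,\pi_z(a)]\|\le C_a\sqrt\kappa.$$

*Proof.* By (14) and Lemma 3.3, the Gram function $\langle\hat W(t)\psi,\hat W(t')\psi\rangle$ extends to an entire function of $(t,t')$. It follows that $t\mapsto\hat W(t)\psi$ is smooth and equals its Taylor series. Indeed, inner products of difference quotients are difference quotients of the Gram function, and the squared norm of a Taylor remainder is a tail of the Taylor series of the Gram function.

For a monomial $T$, define $\pi_z(T)\psi$ as the derivative of $\hat W(t)\psi$ prescribed by (2), and extend linearly. Then
$$\langle\pi_z(S)\psi,\pi_z(T)\psi'\rangle=\langle\psi,\Phi_z(S^*T)\psi'\rangle.$$
So these vectors depend only on the algebra elements, and left multiplication defines a $*$-representation on their span. The span is dense by Proposition 4.3 and the Taylor expansion.

For $a\in\mathcal{HD}(M)$, the inequality $\|a\Psi\|\le\|a\|\|\Psi\|$ holds in each truncation, for $\Psi=\sum_iT_i\,\xi_n\otimes\psi_i$. It passes to the limit by Theorem 3.4.

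Finally, $\mathbf D$ commutes with functions and with the $V_X$. The commutator formula follows from (15) and the Leibniz rule. The estimate follows from $\|\tilde U\|\le3\sqrt K$, since the bound $K$ of the dyadic profiles is proportional to $\kappa$. ∎

## 5 Gauge covariance and background independence

Let $\mathsf g$ be a gauge transformation, a diffeomorphism, or a product of these. It acts on the data $z$ and on truncations, and it acts unitarily on $\mathcal H_0$. Let $T\mapsto T^{\mathsf g}$ be the automorphism of $\mathbf{dQHD}^*(M)$ that pushes functions and vector fields forward. It is the identity when $\mathsf g$ is a gauge transformation.

**Theorem 5.1.** *We have $\Phi_{\mathsf gz}(T^{\mathsf g})=\mathsf g\,\Phi_z(T)\,\mathsf g^{-1}$. The action of $\mathsf g$ on $\mathcal H_0$ extends to a unitary that carries $\pi_z(T)$ to $\pi_{\mathsf gz}(T^{\mathsf g})$ and carries the Dirac operator of $z$ to that of $\mathsf gz$.*

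*Proof.* The image of a regulator for $z$ is a regulator for $\mathsf gz$. For diffeomorphisms this is immediate. For gauge transformations it holds because $\nu_\gamma$ is carried by $\{\gamma(s)=\gamma(s')\}$ and $\mathsf C$ is Ad-invariant. The first claim now follows from independence of the regulator.

A diffeomorphism transports every object in Section 4, so it remains to treat a gauge transformation $u$. Let $O$ be the orthogonal operator on $\mathfrak h$ given pointwise by $\mathrm{Ad}\,u$. Let $Y$ act at $y$ as the second quantization of $O$, tensored with $u(y)$. Subdividing lines shows that $O$ maps basic fields to pointwise limits of combinations of basic fields with continuous coefficients. So $Y$ is a unitary on $\mathcal H$. It commutes with $\mathbf D$, because $\mathbf D$ does not depend on the basis.

Conjugation by $Y$ turns a dyadic letter for $z$ into a letter for $u\cdot z$ with profile
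$$(O\otimes\mathrm{Ad}\,u(\gamma(s)))\,h_n(s)=(O_s\otimes1)\,h_n(s).$$
Here $O_s$ is the pointwise action of $\mathrm{Ad}\big(u(\cdot)u(\gamma(s))^{-1}\big)$. On the support of $h_n(s)$ it differs from the identity by $O(2^{-n})$. So the kernels formed from this profile and from $h_n$, including the mixed ones, have a common bound and the same limit (11). The proof of Lemma 4.1 shows that both sequences of letters have the same strong limit. Hence $Y$ intertwines all words, and so also their derivatives. ∎

With $g=E^a\otimes E^a$, the triple $(\pi_z,\mathcal H,\mathbf D)$ is thus attached to the gauge orbit of $(A,E)$ and to $\kappa$. No coordinates, gauge condition or further metric remain.

## 6 Purity and the vanishing of the overlap

An *intertwiner* from $\pi_z$ to $\pi_{z'}$ is a bounded operator $Y$ with
$$\langle\pi_{z'}(T^*)\Psi',Y\Psi\rangle=\langle\Psi',Y\pi_z(T)\Psi\rangle$$
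for all $T$ and all $\Psi,\Psi'$ in the two domains. By the Taylor expansion in the proof of Theorem 4.4, this holds exactly when $Y$ intertwines all words. A connection is *irreducible* if its only parallel endomorphisms of $\mathbb C^2$ are scalars.

**Theorem 6.1.** *Let $z=(A,E,g,\kappa)$ and $z'=(A',E',g',\kappa')$.*

1. *We have $\mathcal M=\mathcal B(\mathcal H)$. Each $\rho_{z,\psi}$ is pure, and its GNS space is $\mathcal H$.*
2. *A non-zero intertwiner from $\pi_z$ to $\pi_{z'}$ exists if and only if $\kappa^2g=\kappa'^2g'$ and the pairs $(A,E)$, $(A',E')$ are gauge equivalent.*
3. *The GNS representation of $\mathbf{HD}(M)$ defined by $\rho_{z,\psi}$ is non-separable, and it is irreducible if $A$ is. It is disjoint from that of $\rho_{z',\psi'}$ if $\kappa^2g\ne\kappa'^2g'$, and also if $A$ is irreducible and not gauge equivalent to $A'$.*

*Proof.* Let $Y$ be a bounded operator that intertwines the functions and the even letters, at $t=0$ and at some given $t$. By Lemma 4.2 it intertwines the projections $P_0$. Its restriction to $\mathcal H_0$ commutes with $C(M)$, so it is multiplication by a bounded measurable matrix function $u$.

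For small $\varepsilon$, compress the relation for $\alpha_t(e^{\varepsilon X})$ to $\mathcal H_0$ and insert (12). Differentiating at $\varepsilon=0^+$, in the sense of distributions, gives
$$Xu=(A'+tE')(X)\,u-u\,(A+tE)(X)+\tfrac34(1+t^2)\big(\kappa|X|_g-\kappa'|X|_{g'}\big)u.$$
The last term is even in $X$ and the others are odd. Hence
$$du=(A'+tE')u-u(A+tE),\qquad\big(\kappa|X|_g-\kappa'|X|_{g'}\big)u=0. \tag{17}$$
By the first equation $u$ is smooth and parallel. So it vanishes identically or nowhere, and in the latter case $\kappa^2g=\kappa'^2g'$. Moreover $u^*u$ is parallel for $A$, and $\det u$ is constant because the connections are traceless.

If $Y$ intertwines all words, then (17) holds for all $t$, and $E'(X)u=uE(X)$. So $u^*u$ commutes with $\mathfrak{su}(2)$ and is a constant scalar. By Proposition 4.3, $u$ determines $Y$. Hence, if $Y\ne0$, a constant multiple of $u$ is an $SU(2)$ gauge transformation taking $(A,E)$ to $(A',E')$. The converse in 2 follows from Theorem 5.1 and uniqueness of the GNS construction, since (11) depends on $\kappa$ and $g$ only through $\kappa^2g$.

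For $z=z'$ the function $u$ commutes with $\mathfrak{su}(2)$, so it is a constant scalar. Thus $\mathcal M'=\mathbb C$, and each non-zero $\psi\in\mathcal H_0$ is cyclic. A positive functional dominated by $\rho_{z,\psi}$ is given by a bounded operator that commutes weakly with $\pi_z$. By the Taylor expansion this operator lies in $\mathcal M'$. This proves 1.

For 3, take an intertwiner between the cyclic subspaces of $\psi$ and $\psi'$ and extend it by zero. It is determined by $u$, and (17) holds with $t=0$. If $A$ is irreducible then $u^*u$ is scalar, and for $z=z'$ so is $u$. This gives irreducibility and disjointness.

Finally, let $v$ range over an open hemisphere of small radius. Two different fields $X_v$ are nowhere parallel, so their lines meet in sets of length zero. By locality, the vectors $(1-P_0)\hat e^{X_v}\psi$ are pairwise orthogonal. They are non-zero by (12), and they lie in the cyclic subspace of $\psi$ by Lemma 4.2. So that subspace is non-separable. ∎

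Suppose that two of our states, at gauge-inequivalent points, are realized by vectors in one representation of $\mathbf{dQHD}^*(M)$. The projection from one cyclic subspace to the other is an intertwiner, so the subspaces are orthogonal. The overlap therefore vanishes, as anticipated in [1, §8], and so does every transition matrix element.

Part 3 also bears on [1, §7.2], where it is argued that different lattice lengths give equivalent representations of $\mathbf{HD}(M)$. For Riemannian lengths the opposite holds: the representation determines the length element. A background independent theory must therefore take it from the triad.

## 7 Emergence of the classical constraints

Let $N$ be a smooth function supported in an oriented chart. Choose vector fields $X_\mu$ equal to $\partial_\mu$ near its support, and put $a_\mu=e^{\varepsilon X_\mu}$. Define elements of $\mathbf{dQHD}^*(M)$ by
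$$\mathbf E_\mu=\delta^2(a_\mu)\,a_\mu^*-\delta^2(a_\mu^*)\,a_\mu,\qquad L_{\nu\rho}=a_\rho^*a_\nu^*a_\rho a_\nu,$$
$$\mathbf h_\varepsilon(N)=\frac{i}{8\varepsilon^3}\,N\sum_{(\mu\nu\rho)\ \mathrm{cyclic}}\mathbf E_\mu\,(L_{\nu\rho}-L_{\nu\rho}^*).$$
The arrangement of a segment transversal to a small loop follows Thiemann [13].

**Proposition 7.1.** *For every $\kappa>0$ we have, in operator norm,*
$$\Phi_z(\mathbf h_\varepsilon(N))=N\,(E\wedge F)_{123}+O(\varepsilon).$$

*Proof.* On the support of $N$, the segments and the loop meet only at the base point. So the expectation factorizes by locality. By (2) and (13),
$$\Phi_z\big(\delta^2(e^{\pm\varepsilon X})\,e^{\mp\varepsilon X}\big)=\mp2i\varepsilon E(X)-3\kappa\varepsilon|X|+O(\varepsilon^2).$$
Hence $\Phi_z(\mathbf E_\mu)=-4i\varepsilon E_\mu+O(\varepsilon^2)$. By (12), $\Phi_z(L_{\nu\rho}-L^*_{\nu\rho})=2\varepsilon^2F_{\nu\rho}+O(\varepsilon^3)$ on the support of $N$. Multiplying gives the claim. ∎

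If $Y_a$ is the frame dual to $E^a$, then
$$E\wedge F=-\Big(\tfrac12\epsilon^{abc}F^a(Y_b,Y_c)+F^b(Y_b,Y_c)\,\sigma^c\Big)\,E^1\wedge E^2\wedge E^3.$$
The scalar part is the Euclidean Hamilton constraint, with density weight one. The traceless part is the diffeomorphism constraint. A single matrix-valued quantity thus carries both, as suggested in [1, §5.2].

## 8 Conclusions and open questions

We have obtained a continuum state on the flow-dependent algebra for all smooth flows, and a self-adjoint Dirac operator on its Hilbert space. Both are covariant, and the resulting sectors are completely classified. In contrast with the Sobolev constructions [3, 4, 5], locality and gauge covariance hold together.

The construction has definite limits. The Hilbert space is non-separable, and the proof of Theorem 6.1 traces this to locality. The operator $\mathbf D$ has a spectral gap but not a compact resolvent. It implements $\delta$ on $\mathcal{HD}(M)$, whereas the higher commutators are represented through (2). We have also replaced the lattice paths of [1] by truncations of the connection, and we make no claim about the convergence of the lattice-path scheme itself.

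The main open question is the dynamics. Proposition 7.1 concerns expectation values. It does not define constraint operators, and it does not address their algebra. Theorem 6.1 restricts the form that an answer can take: an evolution that changes the gauge orbit of $(A,E)$ must act between sectors, since no unitary operator on a single $\mathcal H$ can implement it.

## Appendix A. Proof of Proposition 4.3

It suffices to show that $c(\theta(y))$ and $e^{irx(\theta(y))}$ define elements of $\mathcal M$, for each basic field $\theta$ and each real $r$. Indeed, differentiating in the parameters $r$ then shows that the closure of $\mathcal M\mathcal H_0$ contains all sections
$$f\,x(\theta_1)\cdots x(\theta_m)\,c(\theta'_1)\cdots c(\theta'_{m'})\,\Omega\otimes\eta.$$
By induction on the particle number, these span the polynomial sections.

Each basic field is a finite sum of basic fields of short vector fields. So let $X$ be short and $\gamma=\gamma^X_{\chi(y)}$. For a dyadic interval $I$ of length $\varepsilon$, regard $\gamma|_I$ as a line of $\varepsilon X$ and put
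$$R_I=\mathrm{Ad}\,U_0(\gamma|_I),\qquad Z_I=i\tilde U_0(\gamma|_I)\,U_0(\gamma|_I)^*,\qquad Z^0_I=\sqrt\kappa\,\sigma^a\,c(\theta^a(\gamma|_I)).$$

**The entries of $R_I$ and $Z_I$ lie in $\mathcal M$.** For the line of $\varepsilon X$ ending at $y$, they are the entries of $\hat e^{\varepsilon X}\sigma^a\hat e^{-\varepsilon X}$ and of $i\,\widehat{\delta e^{\varepsilon X}}\,\hat e^{-\varepsilon X}$. These lie in $\mathcal M$ because $M_2(\mathbb C)$ does. The entries are built from $x$ and $c$, so they commute with every $U_0$. Conjugation by $\hat e^{X'}$ therefore only replaces $y$ by $\phi^{X'}_{-1}(y)$, and this reaches every $\chi\in\Gamma$.

**Estimates.** Let $\|\cdot\|_2$ be the Hilbert-Schmidt norm of a matrix of operators applied to $\Omega$. For any dyadic profile, (9) shows that a propagator over an interval of length at most $\varepsilon$ has vacuum expectation $1+O(\varepsilon)$. Since it is unitary, $\|U-1\|_2^2=O(\varepsilon)$, and the same holds for $\mathrm{Ad}\,U$.

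Now $Z^0_I$ is (7) with $R$ replaced by the identity. Applying (8) and passing to the dyadic limit gives
$$\|R_I-1\|_2\le C\sqrt\varepsilon,\qquad\|Z_I\|\le C\sqrt\varepsilon,\qquad\|Z_I-Z^0_I\|_2\le C\varepsilon,\qquad\Big\|\sum_IZ_I\Big\|\le C. \tag{18}$$
The constant is independent of $y$ and $\varepsilon$.

**The Clifford generators.** Applied to $\Omega$, the operator $Z_I-Z^0_I$ creates exactly one fermion, supported on $\gamma(I)$. Since $X$ is short, these vectors are orthogonal for different $I$. So
$$\Big\|\sum_IZ_I-Z^0_{[0,1]}\Big\|_2^2\le C^2\varepsilon.$$
The sums are bounded in $\mathcal R_0$. They therefore converge strongly in each fibre, and hence on $\mathcal H$. Thus $c(\theta^a(\gamma))\in\mathcal M$.

**The bosonic fields.** Put
$$S_\varepsilon=\tfrac12\sum_I(R_I-R_I^{\mathsf T}),\qquad B=\sqrt\kappa\,x(\theta^a(\gamma))\,\mathrm{ad}\,\sigma^a.$$
By (15) and the Leibniz rule,
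$$[\mathbf D,R_I]=-i\,\mathrm{ad}(Z_I)\,R_I,\qquad[\mathbf D,B]=-i\sum_I\mathrm{ad}(Z^0_I),$$
where $\mathrm{ad}$ acts on the $\mathfrak{su}(2)$-factor.

The matrices $\mathrm{ad}\,\sigma^a$ are antisymmetric. So by (18), $\mathbf D(S_\varepsilon-B)\Omega$ is a sum over $I$ of terms of norm $O(\varepsilon)$. These terms are orthogonal as before, and hence $\|\mathbf D(S_\varepsilon-B)\Omega\|^2=O(\varepsilon)$. Since $\mathbf D^2\ge2$ on $\Omega^\perp$ and $\langle\Omega,B\Omega\rangle=0$, we obtain
$$\|S_\varepsilon-\langle\Omega,S_\varepsilon\Omega\rangle-B\|_2\to0.$$

The entries of $S_\varepsilon-\langle\Omega,S_\varepsilon\Omega\rangle$ are self-adjoint elements of $\mathcal M$. In each fibre they are functions of the commuting Gaussian variables $x$, and they converge in $L^2$ to the entries of $B$. Their unitary exponentials therefore converge strongly in each fibre, and hence on $\mathcal H$. Thus $e^{irx(\theta^a(\gamma))}\in\mathcal M$. ∎
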